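# Probing stop pair production at the Neyman–Pearson limit with one-round graph neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for top-squarks (stops) at the LHC rely increasingly on neural networks. A message passing neural network (MPNN) with two rounds and 30-dimensional messages is known to outperform a dense network in simulation. However, the published guarantees of exact representation require a latent dimension proportional to the multiplicity $N$. In this paper, we give the edges of the event graph a direction and prove that one round of eight-dimensional messages reproduces the Neyman–Pearson classifier exactly, at every multiplicity. We assume separated objects and a continuous likelihood ratio, and allow general continuous message and vote functions. The same messages serve all stop and neutralino masses, and eight is the minimum for fixed messages with additive votes. Without any reference direction, every dimension above $6+2\log_2N$ suffices. The resulting mass reach is at least that of any classifier using the same objects. The results are analytic, and no numerical mass limit is derived.

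## 1 Introduction

A natural supersymmetric spectrum needs stops that are not far above the weak scale, which makes them a central target of the LHC. The difficulty of finding them depends on their mass splitting with the neutralino. (i) For a large splitting the signal is distinctive but rare, and stop masses up to about 1.3 TeV have been excluded [1]. (ii) For a splitting near $m_t$ the signal mimics $t\bar t$ production, and dedicated classifiers are used [1]. (iii) For smaller splittings the search relies on soft objects [2]. Neural networks have become a standard tool in these analyses [3].

Abdughani, Ren, Wu and Yang [4] represented a stop event by a complete graph with $\Delta R$ edge weights. They classified it with an MPNN [5] that performs two rounds of 30-dimensional messages and then averages one vote per node. In simulation it extended the reach of a deep neural network (DNN) by tens of GeV to over a hundred GeV, and they expected an advantage for final states of high multiplicity. Many set and graph architectures have followed [6–10], and improvements continue to be reported [11]. Such comparisons leave open how large a network must be to express the optimal classifier.

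The known guarantees grow with the event. For $N$ objects with $d$ coordinates each, sum pooling [12] represents every continuous classifier with $2Nd+1$ latent features [13, 14], and growth with $N$ is unavoidable for that architecture [15, 16]. Distance-based message passing distinguishes all planar point clouds after three rounds [17], but fails in three dimensions [18]. The recent complete architecture of Ref. [19] uses $2D+1$ parallel heads for data of dimension $D$. Transformers of fixed embedding dimension are universal [20, 21], but those constructions are approximate and their depth depends on the accuracy.

In this work, we prove that a single round of directed messages is exactly optimal with a dimension that does not grow with $N$. If no reference direction is available, logarithmic growth suffices. To our knowledge, these are the first exact representations with sublinear message dimension. We also determine the minimal dimension for additive votes, and give a finite network with a training guarantee.

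The proof builds on Kolmogorov's superposition theorem [22, 23], in the Baire-category form of Kahane [24]. Lipschitz inner functions in that theorem are due to Fridman [25]. The new step is to make the $N$ nodes share Kolmogorov's inner sums, although they all use the same message function.

## 2 Methodology

An event $X$ is an unordered list of $N\le N_{\max}$ objects. Object $i$ has a type $\tau_i$ from a finite list: photon, $\ell^\pm$, $b$-jet, light jet or missing transverse momentum (MET). It also has $r$ bounded real features $\xi_i$, measured in fixed units, and a position $z_i=(y_i,\phi_i)$ with bounded rapidity. We assume that overlap removal enforces

$$\Delta R_{ij}\ge R_0\qquad(i\neq j)\tag{1}$$

for some $R_0>0$, which may be arbitrarily small. The MET node is placed at a fixed rapidity $y_0$ outside the acceptance, so that it also obeys Eq. (1).

The weights $\Delta R_{ij}$ of Ref. [4] do not always determine the event. As an illustration, take massless objects with the following coordinates $(y,\phi-\pi)$, and let the MET at $\phi=0$ balance them.

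| Object | $p_T$ (GeV) | First event | Second event |
|---|---|---|---|
| $\ell$ | 150 | $(0,0)$ | $(0,0)$ |
| $j_1$ | 40 | $(1.5,1.5)$ | $(1.5,1.5)$ |
| $j_2$ | 40 | $(1.5,-1.5)$ | $(-1.5,1.5)$ |
| $b_1$ | $p_b$ | $(-0.5,-0.5)$ | $(-0.5,-0.5)$ |
| $b_2$ | $p_b$ | $(-0.5,0.5)$ | $(0.5,-0.5)$ |

For $p_b=40\sin1.5/\sin0.5\simeq83$, both events have a MET of 302 GeV. They differ by exchanging the two coordinates, which preserves every $p_T$, $E$ and $m$ and every visible $\Delta R$. It also preserves the distances to a MET node at zero rapidity. Their $\Delta R$ graphs then coincide, although $m_{jj}$ is 80 GeV in one event and 170 GeV in the other. Such pairs are exceptional, but they rule out exact representation of all classifiers at any depth.

We therefore put the signed displacement $z_j-z_i$ on the edge from $j$ to $i$, and consider two graphs.

- **Graph A (MET frame).** Azimuths are measured from the MET direction. A node carries $x_i=(\tau_i,\xi_i,z_i)$ with $\xi=(p_T,m)$. Events contain the MET and a lepton, both treated as massless.
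- **Graph B (no frame).** A node carries only $x_i=(\tau_i,\xi_i)$. The node features of Ref. [4] are the case $\xi=(p_T,E,m)$, $r=3$.

The distance $\rho(X,X')$ is the largest coordinate difference between matched objects, minimized over type-preserving matchings. For graph B we also minimize over a common translation of the positions. Events with different type content are infinitely far apart. Events at zero distance are identified; since $y_0$ is fixed, these differ only by a rotation about the beam. Graph B also applies without a MET node, where $\xi=(p_T,m)$ gives classifiers invariant under rotations and longitudinal boosts. We work on any compact set $\mathcal E$ of events.

The network has one round of $w$-dimensional messages, followed by an average of votes:

$$m_i=\sum_{j=1}^N f_m(x_j,z_j-z_i)\in\mathbb R^w,\qquad Y_i=\sum_{q=1}^w h(m_{iq}),\qquad Y=\frac1N\sum_{i=1}^N Y_i .\tag{2}$$

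Here $h$ is a single function of one variable. The term $j=i$ can be absorbed into the node update.

To specify $f_m$, we give each edge a *location* $u_{ij}$ and an *address* $v_{ij}$:

$$\text{A:}\quad u_{ij}=z_j,\quad v_{ij}=z_i;\qquad\qquad\text{B:}\quad u_{ij}=v_{ij}=z_j-z_i .$$

Both can be computed from the arguments of $f_m$. Write $(\xi_j,u_{ij})=(t^1,\dots,t^{r+2})$. The last coordinate ranges over a circle and the others over compact intervals.

Tile the range of the address by finitely many small closed rectangles $I_c\times J_c$. Enlarge each to a closed neighbourhood $Q_c=I'_c\times J'_c$ of diameter below $R_0$. We take

$$f_m^q=\sum_c\alpha_{qc}(v^y_{ij})\,\beta_{qc}(v^\phi_{ij})\prod_{a=1}^{r+2}\psi_{qc\tau_ja}(t^a).\tag{3}$$

All factors are continuous. The *gate* $\alpha_{qc}$ takes values in $[0,1]$, equals 1 on $I_c$ and vanishes outside $I'_c$. The gate $\beta_{qc}$ does the same for $J_c$ and $J_c'$. We call $(q,c)$ the *label* of a factor. *Family* $a$ consists of all the $\psi_{qc\tau a}$, together with the $\alpha$'s if $a=r+1$ and the $\beta$'s if $a=r+2$.

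Let $\Gamma$ be the finite list of all these functions, and $\mathcal G$ the set of allowed lists with the uniform metric. For graph A we further require of each family that

$$\sum_{g\,\in\,\text{family}}|g(t)-g(t')|\le\Lambda|t-t'|.\tag{4}$$

Here $\Lambda$ is large enough that some list $\Gamma_0$ satisfies the bound with $\Lambda/2$. In both cases $\mathcal G$ is a nonempty, convex and complete metric space.

We call $\Gamma$ a *staircase of mesh* $\delta$, where $\delta<R_0/6$, if it has the following properties.

1. Finitely many grid points divide the range of each coordinate into intervals of length at most $\delta$. They include the endpoints of the range and of $I_c,I_c',J_c,J_c'$. They also include $m=0$, $y=y_0$ and $\phi=0$ for graph A, and zero displacement for graph B.
2. In each grid interval, every function is linear on one open subinterval, its *ramp*, and constant on either side. All ramps in one family are pairwise disjoint.
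3. The values of the $\psi$'s at grid points are algebraically independent over the field generated by the values of the gates at grid points.
4. For graph B, the last two families have no accidental relations. That is, suppose a signed sum of at most $N_{\max}$ points lying in ramps of one family vanishes (modulo $2\pi$ for the azimuth). Then, for each ramp, the signs of the points in that ramp add up to zero.

**Lemma 1.** *For every $\delta$, the staircases of mesh $\delta$ are dense in $\mathcal G$.*

*Proof.* Given $\Gamma$, choose a fine grid and keep the grid values of the gates. Perturb those of the $\psi$'s one at a time to obtain property 3. Only countably many values are forbidden at each step, so the perturbations can be arbitrarily small. Join consecutive grid values by disjoint ramps. The gate conditions survive by property 1, and the result is close to $\Gamma$ by uniform continuity.

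For graph A, first replace $\Gamma$ by $(1-\eta)\Gamma+\eta\Gamma_0$ with small $\eta>0$. The absolute increments of a family across a grid interval of length $l$ then add up to less than $\Lambda l$. Hence disjoint ramps with slopes at most $\Lambda$ fit inside it, and Eq. (4) holds.

For graph B, choose the ramp centres to be linearly independent over $\mathbb Q$ together with $2\pi$. Only finitely many nontrivial integer combinations have total absolute coefficient at most $N_{\max}$, and none of them vanishes, even modulo $2\pi$. Sufficiently thin ramps therefore give property 4. ∎

Fix a staircase. We call the pair $(i,q)$ *clean* in an event if no factor of $m_{iq}$ is evaluated on one of its ramps, in any term $(j,c)$ with $v_{ij}\in Q_c$. Otherwise the pair is *spoiled*. One clean component already locates the whole event.

**Lemma 2.** *Clean components take only finitely many values. If a clean component of $X$ equals a clean component of $X'$, then $\rho(X,X')\le2\delta$.*

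*Proof.* Terms with $v_{ij}\notin Q_c$ vanish. In every other term, each factor equals its value at a grid point within $\delta$ of its argument. A clean component is thus one of finitely many polynomials in the grid values of the $\psi$'s, with nonnegative coefficients made of gate values. Each monomial records the type of one object and its coordinates $t^a$ to within $\delta$. Every object contributes a monomial with positive coefficient, because its address lies in some $I_c\times J_c$.

By property 3, equal values come from equal polynomials. Hence every object of either event has a partner in the other, with the same type and with all $t^a$ within $2\delta$. Two objects with a common partner would satisfy $\Delta R\le4\sqrt2\,\delta<R_0$, contrary to Eq. (1). The partners therefore form a bijection. Since $u_{ij}$ equals $z_j$, up to a common translation for graph B, the claim follows. ∎

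**Lemma 3.** *The number $n_s$ of spoiled pairs in any event satisfies*

$$n_s\le4N-4\quad\text{(graph A)},\qquad n_s\le rN+N\log_2N\quad\text{(graph B)}.\tag{5}$$

*Proof.* For graph A, every argument in Eq. (3) is a coordinate of some object. This coordinate lies in at most one ramp of its family, say with label $(q,c)$. It can then spoil $(i,q)$ only if $z_i\in Q_c$, which holds for at most one $i$ by Eq. (1). Each of the $4N$ coordinates thus spoils at most one pair. The lepton mass and the mass, rapidity and azimuth of the MET are grid points and spoil none.

For graph B, the same reasoning applies to the $rN$ features $\xi_j$, since for fixed $j$ at most one $i$ has $z_j-z_i\in Q_c$. It remains to show that each of the last two families spoils at most $\frac12N\log_2N$ pairs.

Fix one of these families. For each pair $(i,q)$ that it spoils, choose a sender $j$ and a ramp $\gamma$ responsible, and draw an arrow $i\to j$ of colour $\gamma$. There are no loops, since zero is a grid point. Different pairs give different arrows, because the displacement determines $\gamma$ and hence $q$. The arrows have two properties.

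- Each node has at most one incoming and one outgoing arrow of a given colour. Indeed, all displacements of that colour lie in one $Q_c$.
- Any cycle, with arrows allowed to be traversed in either direction, uses each colour equally often forwards and backwards. This follows from property 4, because the displacements around a cycle add up to zero.

Both properties pass to subgraphs. Let $e(n)$ be the largest number of arrows in such a graph on $n$ nodes, and pick an arrow $i\to j$ of colour $\gamma$. By the second property, there is an integer height function that rises by one along arrows of colour $\gamma$ and is constant along all others.

Split the nodes into those no higher than $i$ and the rest. Both parts are nonempty; call their sizes $n_1\le n_2$. Every arrow between them has colour $\gamma$ and points upwards, so by the first property there are at most $n_1$ such arrows. Starting from $e(1)=0$, induction gives

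$$e(n)\le\tfrac12n_1\log_2n_1+\tfrac12n_2\log_2n_2+n_1\le\tfrac12n\log_2n .$$

The last step is the bound $H_2(x)\ge2x$ for $x=n_1/n\le\frac12$, which follows from concavity of the binary entropy $H_2$. ∎

The recursion in the last step is classical [26]. A similar count bounds the number of unit distances in a generic norm [27].

## 3 Analytical results and discussions

We apply the construction to $pp\to\tilde t_1\tilde t_1^*\to t\bar t\tilde\chi_1^0\tilde\chi_1^0$ in the one-lepton channel. The preselection follows Ref. [4]:

- one lepton with $p_T\ge10$ GeV and at least four jets with $p_T\ge25$ GeV, all within $|\eta|\le2.5$;
- two of the jets $b$-tagged;
- a MET of at least 150 GeV.

Let $s(X)$ and $b(X)>0$ be the densities of expected signal and background events on $\mathcal E$. They may include all radiation, hadronization and detector effects. We assume only that

$$f(X)=\frac{s(X)}{s(X)+b(X)}\tag{6}$$

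is continuous on $\mathcal E$, and in particular invariant under rotations about the beam. A selection with yields $S$ and $B$ has significance $Z=S/\sqrt B$.

**Theorem 1.** *Let $w=8$ for graph A, or $w>2r+2\log_2N_{\max}$ for graph B. There is one message function of the form (3) such that, for every continuous $f$ on $\mathcal E$, some bounded continuous $h$ gives*

$$Y(X)=f(X)\qquad\text{for all }X\in\mathcal E.\tag{7}$$

*The function $h$ can be chosen to depend continuously on $f$. For graph A the message function is Lipschitz.*

*Proof.* By Lemma 3, for every staircase and every event,

$$wN-2n_s\ge1 .\tag{8}$$

Set $\kappa=1/(wN_{\max})$ and $\Phi_\Gamma h(X)=\sum_{i,q}h(m_{iq})$. All norms below are supremum norms. For a continuous $F$ with $\|F\|=1$, let $U_F$ be the set of $\Gamma\in\mathcal G$ for which some continuous $h$ obeys

$$\|h\|\le\kappa,\qquad\|F-\Phi_\Gamma h\|<1-\kappa/2 .\tag{9}$$

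This set is open. Indeed, the messages depend continuously on $\Gamma$, uniformly in $X$, and $h$ is uniformly continuous on bounded sets.

To see that it is dense, choose $\delta$ so small that $F$ varies by at most $\omega<\kappa/2$ over distances up to $2\delta$. Take any staircase of mesh $\delta$. For each clean value $\mu$, pick an event $X_\mu$ having it as a clean component, and set $h(\mu)=\kappa F(X_\mu)$. Interpolate linearly and continue by constants, so that $\|h\|\le\kappa$.

By Lemma 2, each clean pair of an event $X$ contributes $\kappa F(X)$ to within $\kappa\omega$. Each spoiled pair contributes at most $\kappa$ in magnitude. Since $\kappa(wN-n_s)\le1$, Eq. (8) gives

$$|F(X)-\Phi_\Gamma h(X)|\le1-\kappa(wN-n_s)+\omega+\kappa n_s\le1-\kappa+\omega .$$

Thus $U_F$ contains all staircases of mesh $\delta$, and it is dense by Lemma 1.

Let $F_1,F_2,\dots$ be dense in the unit sphere of $C(\mathcal E)$. By Baire's theorem, some $\Gamma$ lies in every $U_{F_k}$. We fix this $\Gamma$. Given $F\ne0$, approximate $F/\|F\|$ to within $\kappa/4$ by one of the $F_k$ and rescale Eq. (9). This gives $h_1$ with

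$$\|h_1\|\le\kappa\|F\|,\qquad\|F-\Phi_\Gamma h_1\|\le(1-\kappa/4)\|F\| .$$

Repeat the step on the successive residuals. The series $h=\sum_kh_k$ converges uniformly, with $\|h\|\le4\|F\|$ and $\Phi_\Gamma h=F$. The choice $F=Nf$ gives Eq. (7).

Finally, a bounded linear surjection between Banach spaces has a continuous right inverse [28]. Applied to $\Phi_\Gamma$, this gives the continuous dependence on $f$. The Lipschitz property follows from Eqs. (3) and (4). ∎

The messages are thus fixed once for the whole $(m_{\tilde t_1},m_{\tilde\chi_1^0})$ plane, and the masses enter only through $h$. If the votes must lie in $(0,1)$, as the sigmoid votes of Ref. [4] do, we replace $h$ by $1/(2w)+\epsilon h$ with small $\epsilon>0$. The score becomes $\frac12+\epsilon f$, which defines the same cuts.

The consequence for the mass reach follows from the Neyman–Pearson argument [29]. Let any classifier accept events with probability $\chi(X)$, giving yields $S$ and $B>0$. Choose a cut $\chi_*$ on the score (7) with the same $B$, randomizing at the threshold $\theta$ if necessary. With $\lambda=\theta/(1-\theta)$,

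$$S_*-S=\int(\chi_*-\chi)(s-\lambda b)\ge0,\tag{10}$$

because the integrand is nonnegative. Hence $Z_*\ge Z$, and any requirement of a minimal event count remains satisfied.

At equal luminosity, the region $Z\ge2$ of our network therefore contains that of every classifier acting on the same objects. This includes the MPNN and DNN of Ref. [4] and the later architectures [6–10]. The same holds for any figure of merit that increases with $S$ at fixed $B$.

Table 1 compares the required dimensions. The case $N=21$ corresponds to the largest jet multiplicity in Ref. [4]. With the node features of that work unchanged, 15 components suffice for those events, and its 30 components suffice up to $N=4095$.

**Table 1.** Dimensions that suffice to represent every continuous classifier. The first row is evaluated with the intrinsic dimension $D=4N-4$. Those results also allow coincident points, which we exclude by Eq. (1), and Ref. [19] treats three-dimensional rotations.

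| Construction | Dimension | $N=6$ | $N=21$ | $N=1000$ |
|---|---|---|---|---|
| Pooled features or heads [13, 14, 19] | $2D+1$ | 41 | 161 | 7993 |
| Graph B, one round | $\lfloor2\log_2N\rfloor+7$ | 12 | 15 | 26 |
| Graph A, one round | 8 | 8 | 8 | 8 |

The value eight cannot be lowered by adding rounds or changing the edges.

**Theorem 2.** *Suppose $\mathcal E$ contains a cube of events with MET, one lepton and $N-2\ge6$ jets, in which all $4N-4$ coordinates vary freely. Let $m_i\in\mathbb R^w$ be any continuous node outputs chosen independently of the target. If every continuous target equals $\sum_{i,q}h_{iq}(m_{iq})$ for some continuous $h_{iq}$, then $w\ge8$.*

*Proof.* We use Sternfeld's theorem [30]. Let $g_1,\dots,g_k$ be continuous real functions on a compact metric space of dimension $D\ge2$. If every continuous function on that space has the form $\sum_lh_l\circ g_l$ with continuous $h_l$, then $k\ge2D+1$.

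On a small closed subcube the objects can be labelled continuously, and every continuous function extends from it to $\mathcal E$. Hence $wN\ge8N-7$. For $N\ge8$ this excludes $w\le7$. ∎

Theorem 1 involves an infinite construction. At a chosen working point, a single staircase gives a finite network that can be trained by counting.

Take $w$ as in Theorem 1 and a staircase of mesh $\delta$ with $K$ clean values. Let $\mathcal E_\mu$ be the set of events having $\mu$ as a clean component. Draw $n$ independent labelled events from the normalized density $s+b$. Set $h(\mu)=1/w$ if the signal fraction in $\mathcal E_\mu$ exceeds $\theta$, and $h(\mu)=0$ otherwise, including when no training event lies there. Interpolate as before and select events with $Y>\frac12$.

**Theorem 3.** *Let $\omega$ bound the variation of $f$ over distances up to $2\delta$. For an integer $n_0\ge1$ and $0<p<1$, put*

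$$\varepsilon=\omega+\sqrt{\frac{\ln(2K/p)}{2n_0}} .$$

*With probability at least $1-p$, the selection agrees with the optimal cut $f>\theta$ except on two sets. The first is the band $|f-\theta|\le\varepsilon$. The second is the union of the $\mathcal E_\mu$ containing fewer than $n_0$ training events, whose expected share of all events is at most $Kn_0/(n+1)$.*

*Proof.* Given the training events, their labels are independent with means $f$. Apply Hoeffding's inequality to each $\mathcal E_\mu$ containing at least $n_0$ of them, take a union bound and use Lemma 2. With probability at least $1-p$, each such signal fraction is within $\varepsilon$ of $f(X)$ for all $X\in\mathcal E_\mu$.

For an event outside the two sets, every clean pair therefore votes correctly. By Eq. (8), the score lies on the correct side of $\frac12$ by at least $1/(2wN_{\max})$.

If $\mathcal E_\mu$ has probability $P$ and contains $k$ training events, then

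$$P\,\Pr(k<n_0)\le P\,n_0\,\mathbb E\frac1{k+1}\le\frac{n_0}{n+1}.$$

Summing over $\mu$ completes the proof. ∎

Let the two sets contain $\nu$ expected events, and let $S_*$ and $B_*>0$ be the yields of the optimal cut. Then

$$Z\ge\frac{S_*-\nu}{\sqrt{B_*+\nu}} .\tag{11}$$

If the level set $f=\theta$ has zero weight, $\nu$ tends to zero in probability when $n\to\infty$ with $n_0=\lceil\sqrt n\,\rceil$ and then $\delta\to0$.

The trained $h$ is piecewise linear, so it is a finite ReLU network. Because of the margin in the proof, $f_m$ can also be replaced by a sufficiently close ReLU network with one hidden layer [31]. The message dimension stays the same.

Next, we compare with dense and pooled networks. A *pooled network* may have any depth, but its objects communicate only through global sums of continuous functions of their states, and its score is a function of these sums. Let $L$ be the total number of summed components. For the DNN of Ref. [4], whose inputs are the sorted features and the $\Delta R_{ij}$, let $H$ be the width of the first layer.

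**Proposition 4.** *Suppose $\mathcal E$ contains a cube of events with $2k$ freely varying jets. If $L<2k$, respectively $H<2k$, there is a continuous target for which every such network gives the same score to two events with $f=\frac34$ and $f=\frac14$.*

*Proof.* We combine the crossing argument of communication complexity [32] with the Borsuk–Ulam theorem; topological bounds for a single pooling step appear in Refs. [15, 16]. Shrink the cube so that the $p_T$ ordering is fixed, and give $k$ jets to each of two parties. Each party varies $n$ coordinates, rescaled to vectors $\zeta$ and $\zeta'$ in the unit ball of $\mathbb R^n$, and all other coordinates are frozen. Take $f=\frac12+\frac14\zeta\cdot\zeta'$, extended continuously to $\mathcal E$.

Suppose the second party can compute the score after an exchange of $C<n$ real numbers in a fixed order. Each number depends continuously on its sender's input and on the earlier numbers. By the Borsuk–Ulam theorem, some unit vector $\zeta$ produces the same exchange for $(\zeta,\zeta)$ and $(-\zeta,-\zeta)$. By induction over the exchange, $(-\zeta,\zeta)$ produces it too. Thus $(\zeta,\zeta)$ and $(-\zeta,\zeta)$ receive the same score.

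For a pooled network, take $n=4k$. The parties exchange their partial sums, so $C=2L$. For the DNN, vary only $p_T$ and $m$, so that $n=2k$ and the $\Delta R_{ij}$ are constant. The first party sends its contribution to the first layer, so $C=H$. ∎

This establishes, for representational power, the advantage at high multiplicity that Ref. [4] anticipated. Dense and pooled networks need a dimension linear in the number of jets, while directed message passing needs eight.

Three qualifications apply. First, the gain is in the dimension handled by each node: the whole event still carries $8N$ message components. Second, $h$ can be very irregular, and the table size $K$ in general grows exponentially with $N$, so high precision and large samples may be needed. Third, the lower bounds concern exact or worst-case representation. For one fixed signal and background, other architectures can approach the optimal significance arbitrarily closely.

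## 4 Conclusions

In this paper, we proved that one round of message passing on a directed event graph reproduces the optimal classifier for stop pair production. In the MET frame, eight message components suffice at every multiplicity, and eight is minimal for fixed messages with additive votes. Without a reference direction, the required dimension grows at most logarithmically with the multiplicity. Both bounds improve on the linear growth of earlier guarantees.

The network attains the largest mass reach available from the reconstructed objects, and a finite version trained by counting converges to the optimal significance. We have performed no simulation. How many GeV separate this optimum from present trained networks, and whether gradient training can approach it economically, remain open.

## References

[1] CMS Collaboration, arXiv:2107.10892.

[2] ATLAS Collaboration, arXiv:2012.03799.

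[3] ATLAS Collaboration, arXiv:2603.16191.

[4] M. Abdughani, J. Ren, L. Wu and J. M. Yang, *Probing stop pair production at the LHC with graph neural networks*, arXiv:1807.09088.

[5] J. Gilmer, S. S. Schoenholz, P. F. Riley, O. Vinyals and G. E. Dahl, arXiv:1704.01212.

[6] P. T. Komiske, E. M. Metodiev and J. Thaler, arXiv:1810.05165.

[7] H. Qu and L. Gouskos, arXiv:1902.08570.

[8] H. Qu, C. Li and S. Qian, arXiv:2202.03772.

[9] S. Gong et al., arXiv:2201.08187.

[10] A. Bogatskiy et al., arXiv:2307.16506.

[11] B. Fuks, A. Hammad, A. Jueid and M. Nojiri, arXiv:2611.24091.

[12] M. Zaheer et al., arXiv:1703.06114.

[13] N. Dym and S. J. Gortler, arXiv:2205.02956.

[14] T. Amir, S. J. Gortler, I. Avni, R. Ravina and N. Dym, arXiv:2306.06529.

[15] E. Wagstaff, F. B. Fuchs, M. Engelcke, M. A. Osborne and I. Posner, arXiv:2107.01959.

[16] A. Syed, A. Nambiar and J. W. Siegel, arXiv:2605.08377.

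[17] V. Delle Rose, A. Kozachinskiy, C. Rojas, M. Petrache and P. Barceló, arXiv:2303.12853.

[18] S. N. Pozdnyakov and M. Ceriotti, arXiv:2201.07136.

[19] N. Dym, T. Amir, G. C. Dang and C. Morris, arXiv:2611.26384.

[20] C. Yun, S. Bhojanapalli, A. S. Rawat, S. J. Reddi and S. Kumar, arXiv:1912.10077.

[21] T. Furuya, M. V. de Hoop and G. Peyré, arXiv:2408.01367.

[22] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **114**, 953 (1957).

[23] P. A. Ostrand, Bull. Amer. Math. Soc. **71**, 619 (1965).

[24] J.-P. Kahane, J. Approx. Theory **13**, 229 (1975).

[25] B. L. Fridman, Dokl. Akad. Nauk SSSR **177**, 1019 (1967).

[26] R. L. Graham, Ann. N. Y. Acad. Sci. **175**, 170 (1970).

[27] N. Alon, M. Bucić and L. Sauermann, arXiv:2302.09058.

[28] R. G. Bartle and L. M. Graves, Trans. Amer. Math. Soc. **72**, 400 (1952).

[29] J. Neyman and E. S. Pearson, Phil. Trans. R. Soc. A **231**, 289 (1933).

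[30] Y. Sternfeld, Israel J. Math. **50**, 13 (1985).

[31] M. Leshno, V. Ya. Lin, A. Pinkus and S. Schocken, Neural Networks **6**, 861 (1993).

[32] A. C. Yao, Proc. 11th ACM Symposium on Theory of Computing, 209 (1979).
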